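\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ch}{ch}

\title{Reliable recovery of low-rank tree tensor networks in polynomial time from a near-optimal number of measurements}
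\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of tensors of low tensor train, Tucker or hierarchical Tucker rank from linear measurements. Such a tensor is determined by roughly as many generic measurements as it has parameters, but efficient algorithms with uniform guarantees have needed polynomially more. We close this gap for every fixed order, up to logarithmic factors, by designing the measurements. For a network with $t$ cores and $D$ parameters, we construct a random map with $O(t^3D\,\mathrm{polylog}\,D)$ non-adaptive measurements and a thresholding algorithm, hierarchical rank pursuit (HiRP). With high probability, HiRP recovers all tensors of the given rank, converges geometrically from zero and is stable under arbitrary noise. No incoherence or conditioning is assumed. On trees of bounded degree its running time is polynomial in $D$, also when the order grows and the tensor has exponentially many entries. The measurements are Kronecker product sketches at several scales, and the analysis allows each sketch to fail in a controlled number of directions. We also show that the tensor restricted isometry property, even with an arbitrarily small constant, does not make tensor iterative hard thresholding converge.
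\end{abstract}

\section{Introduction}
Many inverse problems ask for a tensor $X\in\HH=\RR^{n_1}\otimes\dots\otimes\RR^{n_d}$ of low rank, given the data
\begin{equation}\label{eq:model}
 y=\A X+e\in\RR^m ,
\end{equation}
where $\A$ is linear and $e$ is noise. For matrices the situation is well understood. One random map, with a number of rows proportional to the number of parameters, allows for the efficient and stable recovery of all matrices of a given rank \cite{CP,JMD}.

Roth, Kliesch, Flinth, Wunder and Eisert \cite{RKFWE} proved guarantees of this kind for hierarchically sparse vectors. Their algorithm rests on an exact projection that is computed recursively along a tree. They end by asking for recovery guarantees in the non-commutative counterpart of their model, which is given by tree tensor networks \cite{SDV,HK}. There the exact projection is NP-hard \cite{HL}, and only partial guarantees for thresholding algorithms are available \cite{RSS}. In this work we give a complete guarantee at a near-optimal sampling rate.

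\subsection{Problem formulation}
Let $T$ be a rooted tree whose $d$ leaves carry the spaces $\RR^{n_1},\dots,\RR^{n_d}$. It has $t$ inner vertices, including the root $v_0$. Each inner vertex $v$ has a set $\ch(v)$ of at most $p$ children. Let $\HH_v$ be the tensor product of the leaf spaces in the subtree of $v$, and $\HH_v'$ the product of the remaining ones. We write $X_v$ for the tensor $X$ viewed as a matrix from $\HH_v'$ to $\HH_v$.

\begin{definition}
Let $\rr=(r_v)$ assign a positive integer to every vertex, with $r_{v_0}=1$ and $r_v=n_v$ at the leaves. The \emph{tree tensor networks of rank $\rr$} form the set
\[
 \M_\rr=\{X\in\HH:\ \rank X_v\le r_v\text{ for all }v\}.
\]
Their \emph{number of parameters} is
\[
 D=\sum_{v\text{ inner}} r_v\prod_{w\in\ch(v)}r_w .
\]
\end{definition}

We assume that some $X^\circ\in\M_\rr$ has rank exactly $r_v$ at every inner vertex. This is no restriction. The set $\M_\rr$ is a polynomial image of a vector space, so a generic element maximizes all ranks at once, and we may lower each $r_v$ to this value. Table~\ref{tab:formats} lists the standard formats.

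\begin{table}[tb]
\centering
\caption{Standard formats with mode size $n$ and ranks at most $r$}
\label{tab:formats}
\begin{tabular}{lccc}\toprule
Format & $p$ & $t$ & Bound on $D$\\ \midrule
Tensor train \cite{Os} & $2$ & $d$ & $dnr^2$\\
Hierarchical Tucker \cite{HK} & $2$ & $2d-1$ & $dnr+dr^3$\\
Tucker & $d$ & $d+1$ & $dnr+r^d$\\ \bottomrule
\end{tabular}
\end{table}

The task is to find a map $\A$ with $m$ close to $D$, and an efficient algorithm that recovers every $X\in\M_\rr$ from \eqref{eq:model}.

\subsection{Contributions of this work}
Let $\ell=1+\lfloor\log r_{\max}\rfloor$, where $r_{\max}$ is the largest rank at an inner vertex. Our main result is the following.

\begin{theorem}[Uniform recovery]\label{thm:main}
For every $p\ge2$ there is a constant $C$ with the following property. Given $T$ and $\rr$, one can sample in time $(2D)^C$ a linear map $\A:\HH\to\RR^m$ with
\begin{equation}\label{eq:m}
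 m\le C\,t^3D\log^{2p+7}(2D)
\end{equation}
and $\mathbb E\norm{\A Z}^2=\norm Z^2$ for all $Z$. With probability at least $1-\mathrm e^{-D}$, simultaneously for all $X\in\M_\rr$ and all $e\in\RR^m$, the iterates $X^k\in\M_\rr$ of HiRP (Algorithm~\ref{alg}) satisfy
\begin{equation}\label{eq:main}
 \norm{X^k-X}\le2^{-k}\norm X+720\,t\sqrt\ell\,\norm e .
\end{equation}
Each iteration takes time $(2D)^C$.
\end{theorem}

Any map that is injective on $\M_\rr$ needs $m\ge D/t$ (Proposition~\ref{prop:lower}). For a fixed tree, \eqref{eq:m} is therefore optimal in the mode sizes and in all ranks, up to logarithmic factors. For tensor trains of arbitrary order it reads $m=O(d^4nr^2\log^{11}(dnr))$, and the running time is polynomial in $d$, $n$ and $r$.

The difficulty lies in uniformity. A natural approach is to measure a two-sided sketch $LX_vR^T$ of each matricization. For one fixed tensor, $L$ and $R$ need only about $r_v$ rows. But the tensor may depend on the sketch, and its $D$ parameters can be used to annihilate a small sketch. Sketches that preserve all of $\M_\rr$ have about $D$ rows. The sketched matrix then has about $r_vD$ degrees of freedom, which is too many.

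We use sketches with about $D/\rho$ rows, for all dyadic $\rho\le r_v$. Such a sketch can be distorted badly, but only in fewer than $\rho$ directions. From it we recover only a part of rank $O(\rho)$, which costs about $D$ measurements. Scale $\rho$ then controls the singular values of the error from index $O(\rho)$ onwards, and the exceptional directions are left to the smaller values of $\rho$.

The result has limits. The factor $t^3$ is probably not optimal. The map $\A$ is designed, and we make no positive claim for a dense Gaussian map. Section~\ref{sec:limits} shows that the usual restricted isometry condition cannot replace the design in the analysis of iterative hard thresholding.

\subsection{Selected concrete applications}
A tensor that arrives as a sum of updates can be stored as $\A X$, since $\A$ is linear. Theorem~\ref{thm:main} shows that a sketch of size close to $D$ suffices. Because the guarantee is uniform, the same map can be reused when later tensors depend on earlier reconstructions, as they do in time stepping and iterative solvers.

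In quantum tomography, a density operator in matrix product form is a real tensor train with respect to a Hermitian product basis. Its linear functionals are expectation values. The rows of our map are tensor networks of polynomial bond dimension. We thus obtain one list of such observables from which all states of a given bond dimension are reconstructed in time polynomial in the number of sites.

\subsection{Related work}
Rauhut, Schneider and Stojanac \cite{RSS} showed that Gaussian maps with about $D$ rows have the tensor restricted isometry property (TRIP), so they determine every $X\in\M_\rr$. Their convergence theorem for tensor iterative hard thresholding (TIHT) needs a further assumption on the accuracy of each truncation. Gradient methods converge under TRIP from a starting point whose required accuracy depends on the smallest singular values of $X$ \cite{QWZ}. Convex recovery from a square matricization uses about $r^{\lfloor d/2\rfloor}n^{\lceil d/2\rceil}$ Gaussian measurements \cite{MHWG}. There is evidence from low-degree polynomials that about $n^{d/2}$ Gaussian measurements are necessary for any efficient method \cite{LZ}. See \cite{BM} for the related barrier in tensor completion.

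Designed measurements are known to do better for a \emph{fixed} tensor. This is the setting of separable measurements \cite{SRT} and of sketching algorithms for the Tucker and tensor train formats \cite{SGLTU,HINRS,KVV,MWZ}. Forbes and Shpilka \cite{FS} recover all tensors of CP rank $r$ from $dnr^{O(\log d)}$ explicit measurements, by an algebraic method for exact data. We know of no earlier efficient method that is uniform and stable at a rate near $D$ for all ranks, for any choice of measurements.

Several ingredients come from earlier work. Two-sided sketches of matricizations appear in \cite{KVV}, and tree-shaped embeddings in \cite{Ahle,MS}. Nesting one measurement inside another is the idea of \cite{BR}. Measuring at all dyadic scales goes back to uniform sparse recovery \cite{GSTV}. Our sketches with few exceptional directions are a stable analogue of lossy rank condensers \cite{FG}. The inner loop of HiRP is singular value projection \cite{JMD}, and its outer loop follows the scheme of approximate model-based thresholding \cite{HIS}. What is new is the multiscale construction for tensor networks and its analysis through individual singular values.

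\subsection{Notation}
We write $\norm\cdot$ for the Euclidean or Frobenius norm and $\norm\cdot_\op$ for the operator norm. Singular values are ordered as $\sigma_1\ge\sigma_2\ge\dots$ and padded with zeros. The matrix $[A]_k$ is a best rank-$k$ approximation of $A$, and
\[
 \norm A_{(k)}=\norm{[A]_k}=\max_{\rank B\le k,\ \norm B\le1}\ip AB .
\]
The column space of $A$ is $\col A$. Logarithms are to base $2$, and constants $C$ depend only on $p$. A \emph{Gaussian} matrix with $k$ rows has independent $N(0,1/k)$ entries. Time is counted in real arithmetic operations and singular value decompositions.

For an integer $a\ge1$, the rank $a\rr$ is obtained by multiplying $r_v$ by $a$ at all inner vertices other than the root. A family of subspaces $\U_v\subset\HH_v$ is \emph{nested} if $\U_v=\HH_v$ at the leaves and $\U_v\subset\bigotimes_{w\in\ch(v)}\U_w$ at the inner vertices. The column spaces $\col X_v$ of any tensor, together with the full leaf spaces, are nested \cite{Gr}.

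\section{The algorithm: HiRP}\label{sec:alg}
The \emph{scales} of an inner vertex $v$ are the powers of two $\rho$ with $1\le\rho\le r_v$. Let $J\le t\ell$ be the number of pairs $(v,\rho)$, and put
\begin{equation}\label{eq:params}
 K=\lceil\log(4\sqrt t)\rceil,\quad a=2+K\ell,\quad \eps=\frac{1}{1000\sqrt J}.
\end{equation}
The measurement map consists of one block for each pair,
\begin{equation}\label{eq:A}
 \A Z=\frac1{\sqrt J}\Big(\G_{v,\rho}\big(L_{v,\rho}Z_vR_{v,\rho}^T\big)\Big)_{v,\rho}.
\end{equation}
Here $L_{v,\rho}$ acts on $\HH_v$, $R_{v,\rho}$ acts on $\HH_v'$, and $\G_{v,\rho}$ is a linear map on the sketched matrices. Each block is thus a compressed Kronecker product measurement $\G(L\otimes R)$. The root has the single scale $1$, and there we take $R=1$ and $\G=I$. The other factors are specified in Section~\ref{sec:gauss}, along with a number $\beta\ge1$ that bounds the norm of the sketches.

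HiRP maintains nested subspaces $\U_v$, which take the place of the hierarchical support in \cite{RKFWE}. One \emph{pass} enlarges them from the leaves to the root and then updates the estimate inside them. After $K$ passes the estimate is truncated back to rank $\rr$.

The truncation $H_\rr$ is the hierarchical singular value decomposition \cite{Gr}. It visits the inner vertices $v\ne v_0$, children first, and projects the current tensor onto the $r_v$ leading left singular vectors at $v$. Its output lies in $\M_\rr$ and satisfies
\begin{equation}\label{eq:hsvd}
 \norm{Y-H_\rr(Y)}\le\sqrt t\,\min_{X\in\M_\rr}\norm{Y-X}.
\end{equation}
Indeed, the errors of the individual steps are orthogonal. Each is at most the minimum on the right, because earlier steps do not increase the singular values at $v$.

\begin{algorithm}[tb]
\caption{(HiRP)}\label{alg}
\begin{algorithmic}[1]
\REQUIRE measurement map \eqref{eq:A}, data $y$, rank $\rr$
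\STATE $X^0=0$
\FOR{$k=0,1,2,\dots$}
\STATE $\tilde X=X^k$, and $\U_v=\col\tilde X_v$ for inner $v\ne v_0$
\FOR{$K$ passes}
\STATE $(z_{v,\rho})_{v,\rho}=\sqrt J\,(y-\A\tilde X)$
\FOR{inner $v\ne v_0$, children first}
\STATE $Q=$ isometry onto the orthogonal complement of $\U_v$ in $\bigotimes_{w\in\ch(v)}\U_w$
\FOR{each scale $\rho$, omitting the indices $v,\rho$}
\STATE $B=0$
\STATE repeat $\lceil\log\beta\rceil$ times: $B=[B+\G^T(z-\G B)]_{2\rho}$\label{line:inner}
\STATE $\tilde Y=B+\G^T(z-\G B)$\label{line:Y}
\STATE $\mathcal P_\rho=\col\,[(LQ)^T\tilde Y]_{r_v}$
\ENDFOR
\STATE $\U_v=\U_v+Q\sum_\rho\mathcal P_\rho$
\ENDFOR
\STATE $Q=$ isometry onto $\bigotimes_{w\in\ch(v_0)}\U_w$
\STATE $\tilde X=\tilde X+QQ^TL_{v_0,1}^Tz_{v_0,1}$\label{line:root}
\ENDFOR
\STATE $X^{k+1}=H_\rr(\tilde X)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph*{Computational complexity}
The subspaces stay nested, and $\tilde X$ stays in $\bigotimes_{w\in\ch(v_0)}\U_w$. A pass adds at most $\ell r_v$ dimensions to $\U_v$, so
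\begin{equation}\label{eq:dims}
 \dim\U_v\le(1+K\ell)\,r_v
\end{equation}
throughout. We store an orthonormal basis of $\U_v$ by its coefficients in the product of the children's bases. The sketches of Section~\ref{sec:gauss} are networks on the same tree with bond dimension $(2D)^C$. Hence $LQ$ is computed by contracting from the leaves up to $v$. For $L\tilde X_vR^T$ one also contracts from the root down to $v$. These contractions, and $H_\rr$, involve only arrays with $O(p)$ indices of range $(2D)^C$. One iteration therefore takes time $(2D)^C$, for a larger $C$, and no element of $\HH$ is ever written out.

\section{Analytical results}
We first isolate a deterministic condition on the measurement map. It plays the role that the hierarchical restricted isometry property plays in \cite{RKFWE}.

\begin{definition}[Multiscale isometry property]\label{def:mip}
The map \eqref{eq:A} has the \emph{multiscale isometry property} if the following holds for every pair $(v,\rho)$ and every $Z\in\M_{a\rr}$. We omit the indices $v,\rho$ and put $Y=LZ_vR^T$.
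\begin{enumerate}
\item[(i)] If $Z_v$ is a partial isometry of rank $\rho$, then $\norm{LZ_v}^2$ and $\norm{Z_vR^T}^2$ lie in $[(1-\eps)\rho,(1+\eps)\rho]$.
\item[(ii)] $\norm Y\le\beta\norm Z$.
\item[(iii)] For all matrices $B,B'$ of rank at most $4\rho$,
\[
 |\ip{(\G^T\G-I)(Y-B)}{B'}|\le\eps\big(\norm{Y-B}+\norm Z\big)\norm{B'}.
\]
\end{enumerate}
\end{definition}

Condition (i) asks only for an isometry on average over $\rho$ orthonormal directions. This is what makes small sketches possible. The number $\beta$ affects the running time only through its logarithm.

\begin{theorem}[Recovery guarantee]\label{thm:rec}
Suppose that $\A$ has the multiscale isometry property. Then for all $X\in\M_\rr$ and $e\in\RR^m$, HiRP with $y=\A X+e$ satisfies
\[
 \norm{X^k-X}\le2^{-k}\norm X+720\sqrt{tJ}\,\norm e .
\]
\end{theorem}

The proof is given in the Appendix. Both that proof and the next theorem use the fact that $\M_{a\rr}$ is closed under certain operations on one side of a cut.

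\begin{observation}[Changing one side]\label{obs}
Let $Z\in\M_{a\rr}$ and let $v$ be an inner vertex. Let $(\V_w)$ be a nested family on the vertices strictly below $v$, with $\dim\V_w\le ar_w$. If $F$ maps $\HH_v$ linearly into $\bigotimes_{w\in\ch(v)}\V_w$, then the tensor with matricization $FZ_v$ lies in $\M_{a\rr}$.
\end{observation}

To see this, let $w$ be a vertex. If $w$ is strictly below $v$, the new column space at $w$ is contained in $\V_w$. Otherwise $F$ acts on one side of the cut at $w$ and cannot increase the rank there.

\subsection{Gaussian Kronecker measurements}\label{sec:gauss}
Put $D_*=(2a)^{p+1}D$ and
\begin{align*}
 b&=\lceil(2D)^{C_1}\rceil, &
 s_\rho&=\Big\lceil\frac{C_2D_*\log(2D)}{\eps^2\rho}\Big\rceil,\\
 \beta&=4b, &
 m_0&=\Big\lceil\frac{C_3D_*\log^2(2D)}{\eps^4}\Big\rceil .
\end{align*}
The constants $C_1,C_2,C_3$ are chosen sufficiently large, in this order. All Gaussian matrices below are independent.

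We first reduce $\HH_v$ and $\HH'_v$ to dimension $b$. Let $S_v=I$ at the leaves and $S'_{v_0}=1$. For an inner vertex $v$ and an inner child $u$ of $v$, define
\[
 S_v=G_v\bigotimes_{w\in\ch(v)}S_w,\qquad
 S'_u=G'_u\Big(S'_v\otimes\bigotimes_{w\in\ch(v)\setminus\{u\}}S_w\Big),
\]
where $G_v$ and $G'_u$ are Gaussian with $b$ rows. Then set
\[
 L_{v,\rho}=\Gamma_{v,\rho}S_v,\qquad R_{v,\rho}=\Gamma'_{v,\rho}S'_v,
\]
with Gaussian $\Gamma_{v,\rho},\Gamma'_{v,\rho}\in\RR^{s_\rho\times b}$. Finally, $\G_{v,\rho}$ is Gaussian with $m_0$ rows and acts on $\RR^{s_\rho\times s_\rho}$. At the root we keep the convention $R=1$, $\G=I$.

\begin{theorem}[Gaussian sketches]\label{thm:gauss}
With probability at least $1-\mathrm e^{-D}$, this map has the multiscale isometry property.
\end{theorem}

\begin{proof}
We use two standard tools. First, let $G$ be Gaussian with $k$ rows, $A$ a fixed matrix and $0<u\le1$. Then
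\begin{equation}\label{eq:conc}
 \Pr\big[\,|\norm{GA}^2-\norm A^2|>u\norm A^2\big]\le2\mathrm e^{-ku^2/8}.
\end{equation}
This is the Chernoff bound for $\chi_k^2/k$, which passes to convex combinations of such variables by Jensen's inequality. If $A$ is a partial isometry of rank $\rho$, then $k$ can be replaced by $k\rho$. In particular, we may assume that each of our Gaussian matrices has squared Frobenius norm at most twice its number of columns.

Second, for $0<\eta\le1$ the unit balls of $\M_{a\rr}$ and $\M_{2a\rr}$ have $\eta$-nets of size at most $(3t/\eta)^{D_*}$; compare \cite{RSS}. To see this, choose orthonormal bases of the column spaces and pad them with zeros. Every element of the ball is then of the form $U_{v_0}$, where
\[
 U_v=\Big(\bigotimes_{w\in\ch(v)}U_w\Big)C_v,\qquad\norm{C_v}_\op\le1,
\]
and $U_v=I$ at the leaves. The cores $C_v$ have at most $D_*$ entries in total. By telescoping, moving each core by $\eta/t$ in operator norm moves the tensor by at most $\eta$. Volumetric nets for the cores give the claim. In the same way, the unit ball of $s\times s$ matrices of rank at most $4\rho$ has an $\eta$-net of size $(6/\eta)^{8\rho s}$.

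Note that $t$, $J$, $D_*$, $1/\eps$ and all $n_v$ are at most $(2D)^C$. Each of the $O(J)$ events used in this proof has failure probability at most $\mathrm e^{-D}/(CJ)$ once the constants are large.

\emph{Step 1: the maps $S_v$ and $S_v'$.}
Let $\Phi$ be one of $S_v\otimes I$, $I\otimes S'_v$ and $S_v\otimes S'_v$. We claim that
\begin{equation}\label{eq:pre}
 |\norm{\Phi Z}-\norm Z|\le\tfrac\eps{10}\norm Z\qquad\text{for all }Z\in\M_{2a\rr}.
\end{equation}
The map $\Phi$ is a product of at most $2t$ independent Gaussian matrices, each tensored with an identity. Apply \eqref{eq:conc} to one factor after another with $u=\eps/(100t)$. For fixed $Z$, this gives \eqref{eq:pre} with $\eps/20$ in place of $\eps/10$, except with probability $4t\mathrm e^{-bu^2/8}$.

Each factor has at most $b^p$ columns, so $\norm\Phi_\op\le\Lambda:=(2b^p)^{2t}$. It therefore suffices to have the sharper bound on a net of mesh $\eps/(40(1+\Lambda))$. The logarithm of the size of this net is at most $CD_*t\log b$. For large $C_1$ this is much smaller than $bu^2$, and a union bound proves \eqref{eq:pre}.

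We now fix these maps. For $Z\in\M_{2a\rr}$ we obtain
\begin{equation}\label{eq:beta}
 \norm{LZ_vR^T}\le2b\,\norm{(S_v\otimes S'_v)Z}\le\beta\norm Z,
\end{equation}
which includes condition (ii).

\emph{Step 2: condition (i).}
Let $Z\in\M_{a\rr}$ be such that $Z_v$ is a partial isometry of rank $\rho$. For a unit vector $x\in\col Z_v$, Observation~\ref{obs} shows that $xx^TZ_v$ is the matricization of a unit tensor in $\M_{a\rr}$. By \eqref{eq:pre}, the $\rho$ nonzero singular values of $S_vZ_v$ thus lie in $1\pm\eps/10$. By \eqref{eq:conc}, $\norm{LZ_v}/\sqrt\rho$ lies in $(1\pm\eps/10)^2$, except with probability $2\exp(-s_\rho\rho\eps^2/800)$.

The set of all such $Z$ has a net of mesh $\eta=\eps/(40\sqrt b)$ consisting of its own points, and the logarithm of its size is at most $CD_*\log(2D)$. For large $C_2$, the estimate holds on the whole net. If $Z'$ is the net point closest to $Z$, then $Z-Z'\in\M_{2a\rr}$, and \eqref{eq:pre} gives
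\[
 \norm{L(Z-Z')_v}\le\sqrt{2b}\cdot2\eta\le\eps/10 .
\]
Hence $\norm{LZ_v}/\sqrt\rho\in1\pm\eps/3$, which implies the bound for $L$. The same argument applies to $R$, since the tensors $xx^TZ_v$ also exhaust the unit vectors of the row space. At the root the bound for $R$ is trivial.

\emph{Step 3: condition (iii).}
At the root there is nothing to prove. For another vertex, fix $L$ and $R$ and put $E=\G^T\G-I$, so that $\norm E_\op\le2s_\rho^2$. For fixed $Z,B,B'$ of norm at most one, polarization of \eqref{eq:conc} gives
\[
 |\ip{E(Y-B)}{B'}|\le\tfrac\eps2\norm{Y-B},
\]
except with probability $4\exp(-m_0\eps^2/32)$.

Take $\eta$-nets for $Z$, $B$ and $B'$. By \eqref{eq:beta}, passing to the nets changes both sides by at most $Cs_\rho^2\beta\eta$. We choose $\eta\ge(2D)^{-C}$ so that the total change is at most $\eps/(4\beta)$. The logarithm of the number of net triples is then at most
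\[
 C(D_*+\rho s_\rho)\log(2D)\le CD_*\eps^{-2}\log^2(2D).
\]
For large $C_3$ a union bound applies. By homogeneity in $(Z,B)$ and in $B'$, we obtain for $\norm{B'}\le1$ and all $Z$, $B$ that
\[
 |\ip{E(Y-B)}{B'}|\le\tfrac\eps2\norm{Y-B}+\tfrac{\eps}{4\beta}\max\{\norm Z,\norm B\}.
\]
Since $\norm B\le\norm{Y-B}+\beta\norm Z$, condition (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:rec} and~\ref{thm:gauss}, with $J\le t\ell$, give \eqref{eq:main}. Every block has at most $m_0$ rows, so
\[
 m\le Jm_0\le C\,t^3\ell^3a^{p+1}D\log^2(2D).
\]
As $\ell\le\log(2D)$ and $a\le C\log^2(2D)$, this is \eqref{eq:m}. Each block is a product of independent maps that preserve squared norms in expectation, so $\mathbb E\norm{\A Z}^2=\norm Z^2$. All Gaussian matrices have size at most $(2D)^C$. The cost of an iteration was bounded in Section~\ref{sec:alg}.
\end{proof}

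The theorem also covers tensors that are only close to low rank.

\begin{corollary}
Fix any $X\in\HH$, and let $\bar X$ be a best approximation in $\M_\rr$. With probability at least $15/16-\mathrm e^{-D}$, for all $e$,
\[
 \norm{X^k-X}\le2^{-k}\norm X+Ct\sqrt\ell\,\big(\norm{X-\bar X}+\norm e\big).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\bar X$ with the noise $e+\A(X-\bar X)$. Markov's inequality gives $\norm{\A(X-\bar X)}\le4\norm{X-\bar X}$ with probability at least $15/16$. Moreover $\norm{\bar X}\le\norm X$, since $\M_\rr$ is a cone.
\end{proof}

\section{Limits of recovery}\label{sec:limits}
We first justify the claim of near-optimality.

\begin{proposition}[Lower bound]\label{prop:lower}
If a linear map $\HH\to\RR^m$ is injective on $\M_\rr$, then $m\ge D/t$.
\end{proposition}

\begin{proof}
Let $(\V_w)$ be the nested family of $X^\circ$ and fix an inner vertex $v$. By the argument for Observation~\ref{obs}, the tensors with matricization $FX^\circ_v$, where $F$ maps into $\bigotimes_{w\in\ch(v)}\V_w$, lie in $\M_\rr$. They form a linear space of dimension $r_v\prod_{w\in\ch(v)}r_w$. For some $v$ this number is at least $D/t$.
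\end{proof}

One might hope that the analysis of \cite{RKFWE} carries over directly, with TRIP in place of the hierarchical restricted isometry property. The corresponding algorithm is TIHT \cite{RSS},
\begin{equation}\label{eq:tiht}
 X^0=0,\qquad X^{k+1}=H_\rr\big(X^k+\A^T(y-\A X^k)\big).
\end{equation}
This hope fails already for tensor trains of order three and rank one. We order the vertices so that $H_\rr$ first truncates the matricization of the first mode.

\begin{proposition}[TRIP is not sufficient]\label{prop:tiht}
For every $n\ge16$ there are a linear map $\A$ on $(\RR^{n+1})^{\otimes3}$ and a unit tensor $X$ of rank one with the following properties.
\begin{enumerate}
\item For $r\le n/16$ and all $Z$ of tensor train rank at most $r$,
\[
 |\norm{\A Z}^2-\norm Z^2|\le5\sqrt{r/n}\,\norm Z^2 .
\]
\item With $y=\A X$ and target rank one, every iterate of \eqref{eq:tiht} is orthogonal to $X$.
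\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_0,\dots,u_n$ be an orthonormal basis and put
\[
 X=u_0\otimes u_0\otimes u_0,\qquad W=\frac1{\sqrt n}\sum_{i=1}^nu_1\otimes u_i\otimes u_i .
\]
Define $\A Z=Z+2\ip WZX$. The matricization of $W$ that splits off the third mode has operator norm $n^{-1/2}$. Hence $|\ip WZ|\le\sqrt{r/n}\,\norm Z$ for $Z$ of rank at most $r$, which gives the first claim.

For the second, note that $\A X=X$ and $\A^TZ=Z+2\ip XZW$. Suppose that $\ip X{X^k}=0$, and put $\alpha=\ip W{X^k}$. Then
\[
 X^k+\A^T(y-\A X^k)=(1-2\alpha)(X+2W).
\]
The first matricization of $X+2W$ has the left singular vectors $u_1$ and $u_0$, with singular values $2$ and $1$. So $X^{k+1}$ is zero or has first factor $u_1$, and it is again orthogonal to $X$.
\end{proof}

The truncated back-projection $X^1$ is also the usual starting point for local methods. The example shows that TRIP alone does not make it close to $X$. HiRP avoids the problem because it never takes singular vectors of a full matricization of the back-projection.

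\section{Conclusion}
We have shown that all tree tensor networks of a given rank can be recovered stably and in polynomial time from one set of non-adaptive linear measurements. For a fixed order, the number of measurements matches the number of parameters up to logarithmic factors. For a growing order on trees of bounded degree, both the measurements and the computation stay polynomial. This supplies the non-commutative recovery guarantee asked for in \cite{RKFWE}. The gap between statistics and computation that is expected for Gaussian measurements is thus absent when the measurements can be chosen.

Several questions remain open. We do not know whether the factor $t^3$ can be made polylogarithmic. Our blocks each need about $D$ measurements, so this would require sharing measurements between vertices. It would also be valuable to replace the Gaussian factors by product observables, as used in experiments. Finally, we have not optimized constants or logarithms, and we have not tested HiRP numerically.

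\appendix[Proof of Theorem~\ref{thm:rec}]
We use Weyl's inequalities in the form
\begin{align}
 \sigma_{i+j+1}(A+B)&\le\sigma_{i+1}(A)+\sigma_{j+1}(B),\label{eq:sum}\\
 \sigma_{i+j+1}(AB)&\le\sigma_{i+1}(A)\,\sigma_{j+1}(B),\label{eq:prod}
\end{align}
together with $\sigma_k(A)\le\norm A_{(k)}/\sqrt k$. When a pair $(v,\rho)$ is fixed, we omit it as an index and write $h=\rho-1$.

The first lemma turns the averaged condition (i) into a bound on the number of exceptional directions.

\begin{lemma}[Few exceptional directions]\label{lem:out}
Let $Z$ and $(\V_w)$ be as in Observation~\ref{obs}. Let $U$ be an isometry into $\bigotimes_{w\in\ch(v)}\V_w$, and $V$ an isometry onto the row space of $Z_v$. Then each of $U^TL^TLU$ and $V^TR^TRV$ has at most $h$ eigenvalues above $1+\eps$ and at most $h$ eigenvalues below $1-\eps$.
\end{lemma}

\begin{proof}
Suppose that $U^TL^TLU$ has $\rho$ eigenvalues on one side of the interval. The images under $U$ of the eigenvectors are orthonormal vectors $x_1,\dots,x_\rho$. Since $\rho\le r_v$, we can choose orthonormal $w_1,\dots,w_\rho$ in the row space of $X^\circ_v$. The partial isometry $\sum_ix_iw_i^T$ has the form $FX^\circ_v$, with $F$ as in Observation~\ref{obs}. It therefore comes from a tensor in $\M_{a\rr}$, and it violates (i).

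For $R$, the eigenvectors give orthonormal $w_1,\dots,w_\rho$ in the row space of $Z_v$. Choose orthonormal $x_1,\dots,x_\rho\in\col Z_v$. Then $\sum_ix_iw_i^T=FZ_v$ with $F$ mapping into $\col Z_v$. Observation~\ref{obs}, applied with the nested family of $Z$, again leads to a violation of (i).
\end{proof}

The sketch $Y=LZ_vR^T$ may be much larger than $Z$. The next lemma shows that the inner loop removes this excess, so that the final error is measured against $\norm Z$.

\begin{lemma}[The inner loop]\label{lem:inner}
Let $Z\in\M_{a\rr}$, $Y=LZ_vR^T$ and $z=\G Y+f$. The matrix $\tilde Y$ in Line~\ref{line:Y} satisfies
\[
 \norm{\tilde Y-Y}_{(4\rho)}\le8\eps\norm Z+3\norm f .
\]
\end{lemma}

\begin{proof}
Let $Z_v=U\Sigma V^T$ be a compact singular value decomposition. By Lemma~\ref{lem:out}, each of $LU$ and $RV$ is the sum of a matrix of rank at most $h$ and a matrix of operator norm at most $\sqrt{1+\eps}$. Hence there is a matrix $Y_0$ of rank at most $2h$ with
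\[
 \tau:=\norm{Y-Y_0}\le2\norm Z .
\]

For $B$ of rank at most $2\rho$, we have $B+\G^T(z-\G B)=Y+N(B)$, where
\[
 N(B)=(\G^T\G-I)(Y-B)+\G^Tf .
\]
Condition (iii) for the zero tensor gives $\norm{\G B'}\le2\norm{B'}$ whenever $\rank B'\le4\rho$. Using (iii) once more,
\begin{equation}\label{eq:N}
 \norm{N(B)}_{(4\rho)}\le\eps\norm{Y-B}+\eps\norm Z+2\norm f .
\end{equation}

Write $N=N(B)$ and $B^+=[Y+N]_{2\rho}$. Expanding $\norm{B^+-Y-N}^2\le\norm{Y_0-Y-N}^2$ yields
\begin{align*}
 \norm{B^+-Y}^2-\tau^2&\le2\ip N{B^+-Y_0}\\
 &\le2\norm N_{(4\rho)}\big(\norm{B^+-Y}+\tau\big).
\end{align*}
Thus $\norm{B^+-Y}\le\tau+2\norm N_{(4\rho)}$, and by \eqref{eq:N},
\[
 \norm{B^+-Y}\le\tfrac12\norm{B-Y}+3\norm Z+4\norm f .
\]
The loop starts with the error $\norm Y\le\beta\norm Z$. After $\lceil\log\beta\rceil$ steps, $\norm{B-Y}\le7\norm Z+8\norm f$. Inserting this into \eqref{eq:N} proves the lemma.
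\end{proof}

We now consider one pass. Let $\tilde X$ be the estimate at its start, and put $Z=X-\tilde X$. By \eqref{eq:dims}, $Z\in\M_{a\rr}$. The residual blocks are
\[
 z_{v,\rho}=\G_{v,\rho}(L_{v,\rho}Z_vR_{v,\rho}^T)+f_{v,\rho},\qquad (f_{v,\rho})_{v,\rho}=\sqrt J\,e .
\]
Let $\U_v$ and $\U_v^+$ be the subspaces before and after the pass. Let $P_v$ be the orthogonal projection onto $\U_v^+$, and put $\Pi_v=\bigotimes_{w\in\ch(v)}P_w$. The spaces
\[
 \V_w=\U_w^++\col X_w
\]
are nested and have dimension at most $ar_w$. The product $\bigotimes_{w\in\ch(v)}\V_w$ contains both $\col Z_v$ and the range of $\Pi_v$.

\begin{lemma}[Loss at one vertex]\label{lem:vertex}
For every inner vertex $v\ne v_0$,
\[
 \norm{(\Pi_v-P_v)Z_v}^2\le832\sum_\rho\gamma_{v,\rho}^2,
\]
where $\gamma_{v,\rho}=9\eps\norm Z+3\norm{f_{v,\rho}}$.
\end{lemma}

\begin{proof}
Let $Q$ be the isometry used at $v$, and let $P$ be the orthogonal projection onto $\sum_\rho\mathcal P_\rho$. The columns of $\tilde X_v$ lie in $\U_v$, which is orthogonal to the range of $Q$. Hence $F=Q^TZ_v=Q^TX_v$ has rank at most $r_v$. With $W=(I-P)F$ we have $(\Pi_v-P_v)Z_v=QW$, so we must bound $\norm W$.

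Fix a scale $\rho$, put $\gamma=\gamma_{v,\rho}$, and write $Z_v=U\Sigma V^T$ as before. With $N=\tilde Y-LZ_vR^T$, the matrix that the algorithm truncates is
\[
 M=(LQ)^T\tilde Y=FR^T+\Delta,
\]
where
\[
 \Delta=\big[Q^T(L^TL-I)U\big]\,\Sigma\,(RV)^T+(LQ)^TN .
\]
Lemma~\ref{lem:out}, applied to a basis of all of $\bigotimes_{w\in\ch(v)}\V_w$, gives
\begin{gather*}
 \sigma_{2h+1}\big(Q^T(L^TL-I)U\big)\le\eps,\\
 \sigma_{h+1}(LQ)\le2,\qquad\sigma_{h+1}(RV)\le2 .
\end{gather*}
Moreover, $\sigma_{h+1}(\Sigma)\le\norm Z/\sqrt\rho$ and $\sigma_{h+1}(N)\le\norm N_{(4\rho)}/\sqrt\rho$. By \eqref{eq:sum}, \eqref{eq:prod} and Lemma~\ref{lem:inner},
\begin{equation}\label{eq:Delta}
 \sigma_{6h+1}(\Delta)\le\frac{2\eps\norm Z+2\norm N_{(4\rho)}}{\sqrt\rho}\le\frac{2\gamma}{\sqrt\rho}.
\end{equation}

The range of $P$ contains the $r_v$ leading left singular vectors of $M$, and $FR^T$ has rank at most $r_v$. Therefore, for every $i$,
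\[
 \sigma_i\big((I-P)M\big)\le\sigma_{r_v+i}(M)\le\sigma_i(\Delta).
\]
Since $WR^T=(I-P)M-(I-P)\Delta$, inequalities \eqref{eq:sum} and \eqref{eq:Delta} give
\[
 \sigma_{12h+1}(WR^T)\le4\gamma/\sqrt\rho .
\]

It remains to remove $R$. The rows of $W$ lie in the row space of $Z_v$, so $W=WVV^T$ and $WR^T=(WV)(RV)^T$. By Lemma~\ref{lem:out}, at most $h$ eigenvalues of $V^TR^TRV$ are below $1/4$. Inverting on the other eigenvectors yields a matrix $R'$ such that $\norm{R'}_\op\le2$ and $I-(RV)^TR'$ has rank at most $h$. So $WV$ differs from $WR^TR'$ by a matrix of rank at most $h$, and
\begin{equation}\label{eq:scale}
 \sigma_{13(\rho-1)+1}(W)\le8\gamma_{v,\rho}/\sqrt\rho .
\end{equation}

We apply \eqref{eq:scale} to the $13\rho$ indices $i$ with $13(\rho-1)<i\le13(2\rho-1)$. As $\rho$ runs through the scales of $v$, these ranges cover all $i\le r_v$. Since $\rank W\le r_v$, summing the squares gives $\norm W^2\le13\cdot64\sum_\rho\gamma_{v,\rho}^2$.
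\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The projections $P_w$ for $w\in\ch(v)$ act on different tensor factors, so
\[
 \norm{(I-\Pi_v)Z_v}^2\le\sum_{w\in\ch(v)}\norm{(I-P_w)Z_w}^2 .
\]
The terms on the right vanish at the leaves. At an inner vertex $w$, orthogonality gives
\[
 \norm{(I-P_w)Z_w}^2=\norm{(I-\Pi_w)Z_w}^2+\norm{(\Pi_w-P_w)Z_w}^2 .
\]
Induction along the tree, Lemma~\ref{lem:vertex} and Minkowski's inequality now yield
\begin{align*}
 \norm{(I-\Pi_{v_0})Z}&\le29\Big(\sum_{v\ne v_0}\sum_\rho\gamma_{v,\rho}^2\Big)^{1/2}\\
 &\le261\,\eps\sqrt J\,\norm Z+87\sqrt J\,\norm e .
\end{align*}

In Line~\ref{line:root} we have $QQ^T=\Pi_{v_0}$, and the algorithm adds $\hat Z=\Pi_{v_0}L^T(LZ+f_{v_0,1})$ to $\tilde X$. At the root, Lemma~\ref{lem:out} holds with $h=0$. Hence
\[
 \norm{\hat Z-\Pi_{v_0}Z}\le\eps\norm Z+2\sqrt J\,\norm e .
\]
By the choice of $\eps$ in \eqref{eq:params}, the error after the pass satisfies
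\[
 \norm{Z-\hat Z}\le\tfrac12\norm Z+90\sqrt J\,\norm e .
\]
After $K$ passes, therefore,
\[
 \norm{X-\tilde X}\le2^{-K}\norm{X-X^k}+180\sqrt J\,\norm e .
\]
By \eqref{eq:hsvd}, the truncation increases this error by a factor of at most $1+\sqrt t\le2\sqrt t$. Since $2^K\ge4\sqrt t$, we arrive at
\[
 \norm{X-X^{k+1}}\le\tfrac12\norm{X-X^k}+360\sqrt{tJ}\,\norm e .
\]
Iterating from $X^0=0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CP} E.~J. Cand\`es and Y.~Plan, ``Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{JMD} P.~Jain, R.~Meka, and I.~S. Dhillon, ``Guaranteed rank minimization via singular value projection,'' in \emph{Proc. NIPS}, 2010.
\bibitem{RKFWE} I.~Roth, M.~Kliesch, A.~Flinth, G.~Wunder, and J.~Eisert, ``Reliable recovery of hierarchically sparse signals for Gaussian and Kronecker product measurements,'' arXiv:1612.07806.
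\bibitem{SDV} Y.-Y. Shi, L.-M. Duan, and G.~Vidal, ``Classical simulation of quantum many-body systems with a tree tensor network,'' \emph{Phys. Rev. A}, vol.~74, 022320, 2006.
\bibitem{HK} W.~Hackbusch and S.~K\"uhn, ``A new scheme for the tensor representation,'' \emph{J. Fourier Anal. Appl.}, vol.~15, 2009.
\bibitem{HL} C.~J. Hillar and L.-H. Lim, ``Most tensor problems are NP-hard,'' \emph{J. ACM}, vol.~60, 2013.
\bibitem{RSS} H.~Rauhut, R.~Schneider, and \v Z.~Stojanac, ``Low rank tensor recovery via iterative hard thresholding,'' \emph{Linear Algebra Appl.}, vol.~523, 2017.
\bibitem{Os} I.~V. Oseledets, ``Tensor-train decomposition,'' \emph{SIAM J. Sci. Comput.}, vol.~33, 2011.
\bibitem{QWZ} Z.~Qin, M.~B. Wakin, and Z.~Zhu, ``Guaranteed nonconvex factorization approach for tensor train recovery,'' \emph{J. Mach. Learn. Res.}, vol.~25, 2024.
\bibitem{MHWG} C.~Mu, B.~Huang, J.~Wright, and D.~Goldfarb, ``Square deal: Lower bounds and improved relaxations for tensor recovery,'' in \emph{Proc. ICML}, 2014.
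\bibitem{LZ} Y.~Luo and A.~R. Zhang, ``Tensor-on-tensor regression: Riemannian optimization, over-parameterization, statistical-computational gap and their interplay,'' \emph{Ann. Statist.}, vol.~52, 2024.
\bibitem{BM} B.~Barak and A.~Moitra, ``Noisy tensor completion via the sum-of-squares hierarchy,'' in \emph{Proc. COLT}, 2016.
\bibitem{SRT} P.~Shah, N.~Rao, and G.~Tang, ``Optimal low-rank tensor recovery from separable measurements: Four contractions suffice,'' preprint, 2015.
\bibitem{SGLTU} Y.~Sun, Y.~Guo, C.~Luo, J.~Tropp, and M.~Udell, ``Low-rank Tucker approximation of a tensor from streaming data,'' \emph{SIAM J. Math. Data Sci.}, vol.~2, 2020.
\bibitem{HINRS} C.~Haselby, M.~A. Iwen, D.~Needell, E.~Rebrova, and W.~Swartworth, ``Fast and low-memory compressive sensing algorithms for low Tucker-rank tensor approximation from streamed measurements,'' preprint, 2023.
\bibitem{KVV} D.~Kressner, B.~Vandereycken, and R.~Voorhaar, ``Streaming tensor train approximation,'' \emph{SIAM J. Sci. Comput.}, vol.~45, 2023.
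\bibitem{MWZ} A.~V. Mahankali, D.~P. Woodruff, and Z.~Zhang, ``Near-linear time and fixed-parameter tractable algorithms for tensor decompositions,'' in \emph{Proc. ITCS}, 2024.
\bibitem{FS} M.~A. Forbes and A.~Shpilka, ``On identity testing of tensors, low-rank recovery and compressed sensing,'' in \emph{Proc. STOC}, 2012.
\bibitem{Ahle} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff, and A.~Zandieh, ``Oblivious sketching of high-degree polynomial kernels,'' in \emph{Proc. SODA}, 2020.
\bibitem{MS} L.~Ma and E.~Solomonik, ``Cost-efficient Gaussian tensor network embeddings for tensor-structured inputs,'' in \emph{Proc. NeurIPS}, 2022.
\bibitem{BR} S.~Bahmani and J.~Romberg, ``Near-optimal estimation of simultaneously sparse and low-rank matrices from nested linear measurements,'' \emph{Inf. Inference}, vol.~5, 2016.
\bibitem{GSTV} A.~C. Gilbert, M.~J. Strauss, J.~A. Tropp, and R.~Vershynin, ``One sketch for all: Fast algorithms for compressed sensing,'' in \emph{Proc. STOC}, 2007.
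\bibitem{FG} M.~A. Forbes and V.~Guruswami, ``Dimension expanders via rank condensers,'' in \emph{Proc. APPROX/RANDOM}, 2015.
\bibitem{HIS} C.~Hegde, P.~Indyk, and L.~Schmidt, ``Approximation algorithms for model-based compressive sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{Gr} L.~Grasedyck, ``Hierarchical singular value decomposition of tensors,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~31, 2010.
\end{thebibliography}

\end{document}
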